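\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Lt}{\widetilde{L}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Supremum of a perturbed random walk]{The tail of the supremum of a perturbed random walk: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Damek and Ko{\l}odziejek determined the tail of $\sup_{n} A_1\cdots A_{n-1}B_n$, to first and second order, when $\E A^\alpha=1$, $\E B_+^\alpha=\infty$ and the tail of $B$ is regularly varying with index $-\alpha$. We give a short proof of their theorem which quotes nothing from renewal theory.

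The first order term comes from Jensen's inequality and dominated convergence, and the second from a single residue. The first order formula turns out to need neither non-arithmeticity nor a mixed moment of $A$ and $B$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Renewal theorems}
Let $\Pi_n=A_1\cdots A_n$ be a product of independent copies of a non-constant $A\geq0$ with $\E A=1$ and $\rho=\E A\log A<\infty$. For $B\geq0$ independent of these products, the function $F(x)=\sum_{n\geq0}\P(\Pi_nB>x)$ solves the multiplicative renewal equation
\begin{equation}\label{intro}
F(x)=\P(B>x)+\E F(x/A).
\end{equation}
If $\E B<\infty$ and $\log A$ is non-arithmetic, the key renewal theorem gives $xF(x)\to\E B/\rho$. When $\E B=\infty$ one needs a version of that theorem for a non-integrable free term. Such versions are known for monotone free terms \cite[Section 6.2.3]{Iks} and for terms behaving like submultiplicative functions \cite{Sgi22}. The case where $L(x)=x\P(B>x)$ is slowly varying is due to Damek and Ko{\l}odziejek \cite{DK18}. They deduce from Blackwell's theorem that
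\[
xF(x)\sim\frac{\Lt(x)}{\rho},\qquad\text{where}\quad \Lt(x)=\int_0^x\frac{L(t)}{t}\dd t .
\]

Our main observation is that this case is easier than the classical one. Since $F$ depends linearly on the tail of $B$, the function $xF(x)$ inherits slow variation from $L$. On the other hand, integrating \eqref{intro} shows that a certain average of this function, of total weight $\rho$, is exactly $\Lt(x)$. These two facts give the asymptotics, and only a crude upper bound on the renewal measure is required.

\subsection{Supremum of a perturbed random walk}
For independent copies $(A_n,B_n)$ of a pair $(A,B)$ with $A\geq0$, put
\begin{equation}\label{defR}
R=\sup_{n\geq1}A_1\cdots A_{n-1}B_n .
\end{equation}
If $A$ and $B$ are positive, $\log R$ is the supremum of a perturbed random walk; see \cite{Iks} for background. Two regimes are classical. When $B$ has a regularly varying tail with index $-\alpha$, $\E A^\alpha<1$ and some higher moment of $A$ is finite, $\P(R>x)$ is asymptotically a multiple of $\P(B>x)$ \cite{Ara06,Palm07}. When $\E A^\alpha=1$, $\rho=\E A^\alpha\log A<\infty$ and $\E B_+^\alpha<\infty$, the function $x^\alpha\P(R>x)$ converges in the non-arithmetic case \cite[Theorem 5.2]{Gol91}; a lattice version is in \cite{IP16}.

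The remaining regime of \cite{DK18} has $\E A^\alpha=1$, $L(x)=x^\alpha\P(B>x)$ slowly varying and $\E B_+^\alpha=\infty$. Theorem 4.2 of that paper states that $x^\alpha\P(R>x)\sim\Lt(x)/\rho$ and, for more regular $A$, that
\[
x^\alpha\P(R>x)=\frac{\Lt(x)}{\rho}-\frac{\E\min\{AR,B\}_+^\alpha}{\alpha\rho}+O(L(x)).
\]
We prove both statements in full as Theorem \ref{main} below.

\subsection{Comparison with earlier proofs}
The proof in \cite{DK18} changes the measure and then relies on Blackwell's theorem for two-sided walks \cite{Black53}, on Stone's estimates for both ends of the renewal function \cite{Stone65}, on Potter's bounds and on two new renewal theorems. The contribution of $\min\{AR,B\}$ receives an error analysis of its own. The companion paper \cite{DK20} treats perpetuities along the same route, with smooth test functions. We know of no other proof.

None of these tools is used here. The outside results we need are basic facts on slowly varying functions, chiefly Karamata's theorem, and, for the second order term only, Perron's integral. One estimate (Theorem \ref{second}) handles $B$ and $\min\{AR,B\}$ together. The renewal theorems of \cite{DK18} allow more general increments than ours. That generality plays no part in the tail of $R$, and we do not pursue it.

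Several ingredients are borrowed. The splitting of the tail of $R$ into the contributions of $B$ and $\min\{AR,B\}$ comes from \cite{DK18}, which builds on \cite{Gol91}. So do the uses made of Karamata's theorem and H\"older's inequality. Lemma \ref{bound} is a drift argument of Foster--Lyapunov type. Identifying a constant from an integrated renewal equation is familiar from Feller's proof of the renewal theorem \cite[Chapter XI]{Fel71}. The hard step there is asymptotic translation invariance, which here is supplied by slow variation. Finally, estimate \eqref{Grate} is not new, as it follows from \cite{Stone65}. We derive it directly by the contour shift and differencing used for the prime number theorem \cite{Ing32}.

\section{Preliminaries}\label{prelim}
Taking powers will reduce everything to $\alpha=1$. Accordingly, in Sections \ref{prelim}, \ref{renewal} and \ref{proofs} we assume that $A,B\geq0$ and
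\begin{equation}\label{N}
\begin{gathered}
\E A=1,\qquad \P(A=1)<1,\qquad \rho=\E A\log A<\infty,\\
L(x)=x\P(B>x)\text{ is slowly varying},\qquad \E B=\infty .
\end{gathered}
\end{equation}
By the strict Jensen inequality, $\rho>0$ and $\E A^\theta<1$ for $0<\theta<1$. We use the conventions $0\log0=0$, $0^s=0$ for $\re s>0$, and $x/0=\infty$ for $x>0$. Asymptotic relations in $x$ refer to $x\to\infty$.

\subsection{Regular variation}
Slow variation of $L$ means that $L(\lambda x)/L(x)\to1$ for each $\lambda>0$. For every $\delta>0$ it implies $x^{-\delta}=o(L(x))$ and $L(x)=o(x^\delta)$, as well as Karamata's relations
\[
\int_1^x t^{\delta-1}L(t)\dd t\sim\frac{x^\delta L(x)}{\delta},\qquad
\int_x^\infty t^{-\delta-1}L(t)\dd t\sim\frac{x^{-\delta}L(x)}{\delta},\qquad L(x)=o(\Lt(x));
\]
see \cite[Propositions 1.3.6 and 1.5.8--1.5.10]{BGT89}. Thus $\E B^\theta<\infty$ for $0<\theta<1$, whereas $\Lt(x)=\E\min\{B,x\}\to\infty$.

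For $\delta\geq0$ consider the increasing function $g_\delta(u)=\min\{u^{1+\delta},\sqrt u\}$, $u\geq0$. By Fubini's theorem,
\[
x\,\E g_\delta(B/x)=(1+\delta)x^{-\delta}\int_0^xt^{\delta-1}L(t)\dd t+\frac{\sqrt x}{2}\int_x^\infty t^{-3/2}L(t)\dd t,
\]
and so
\begin{equation}\label{Kar}
x\,\E g_0(B/x)=O(\Lt(x)),\qquad x\,\E g_\delta(B/x)=O(L(x))\quad\text{for }\delta>0 .
\end{equation}

\subsection{Renewal theory}
Let $\Pi_0=1$ and $\Pi_n=A_1\cdots A_n$. For $u\geq0$, $x>0$ and a random variable $Y\geq0$ define
\[
G(u)=\sum_{n\geq0}\P(u\Pi_n>1),\qquad F_Y(x)=\E G(Y/x),\qquad F_Y(\infty)=0 .
\]
Separating the term $n=0$ gives $G(u)=\Ind{u>1}+\E G(uA)$, whence
\begin{equation}\label{ren}
F_Y(x)=\P(Y>x)+\E F_Y(x/A).
\end{equation}
If $Y$ is independent of $A$, the last term equals $F_{AY}(x)$.

\begin{lemma}\label{bound}
With $c=(1-\E\sqrt A)^{-1}$ we have $G\leq c\,g_0$. Consequently
\[
xF_Y(x)\leq c\,\E\min\{Y,\sqrt{xY}\}.
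\]
\end{lemma}

\begin{proof}
Since $g_0$ is concave and $\E A=1$, we have $\E g_0(uA)\leq g_0(u)$ for all $u\geq0$. For $u>1$ we also have $g_0(u)-\E g_0(uA)\geq\sqrt u-\E\sqrt{uA}\geq1/c$. Hence
\[
\Ind{u>1}\leq c\,\big(g_0(u)-\E g_0(uA)\big).
\]
It follows that $\P(u\Pi_n>1)\leq c\,\big(\E g_0(u\Pi_n)-\E g_0(u\Pi_{n+1})\big)$, and the sum over $n$ telescopes.
\end{proof}

\section{Renewal theorems}\label{renewal}
The following two results hold under \eqref{N} and are proved in Section \ref{proofs}.

\begin{theorem}\label{first}
We have $xF_B(x)\sim\Lt(x)/\rho$.
\end{theorem}

\begin{theorem}\label{second}
Suppose also that $\E A^{1+\eps}<\infty$ for some $\eps>0$ and that $\limsup_{|t|\to\infty}|\E A^{1+it}|<1$. Then every random variable $Y$ with $0\leq Y\leq B$ satisfies
\[
xF_Y(x)=\frac{\E\min\{Y,x\}}{\rho}+O(L(x)).
\]
\end{theorem}

\section{Tails of the supremum of a perturbed random walk}

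\subsection{Notation and assumptions}
Now let $\alpha>0$ be arbitrary, let $B$ be real valued, and write $a_+=\max\{a,0\}$. The variables $A$ and $B$ may be dependent. We assume that
\begin{itemize}
\item[(A)] $A\geq0$, $\P(A=1)<1$, $\E A^\alpha=1$ and $\rho=\E A^\alpha\log A<\infty$;
\item[(B)] $L(x)=x^\alpha\P(B>x)$ is slowly varying and $\E B_+^\alpha=\infty$.
\end{itemize}
These are the standing hypotheses of \cite{DK18}, with non-arithmeticity of $\log A$ weakened to $\P(A=1)<1$. As before, $\Lt(x)=\int_0^xt^{-1}L(t)\dd t$. In expressions involving both $R$ and $(A,B)$, the two are independent.

\subsection{Tails of the perturbed multiplicative random walk}

\begin{theorem}\label{main}
Let {\rm(A)} and {\rm(B)} hold, and let $R$ be given by \eqref{defR}.
\begin{itemize}
\item[\rm(i)] If $\E A^\eta B_+^{\alpha-\eta}<\infty$ for some $\eta\in(0,\alpha)$, then
\[
x^\alpha\P(R>x)\sim\frac{\Lt(x)}{\rho}.
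\]
\item[\rm(ii)] If $\E A^{\alpha+\eps}<\infty$ for some $\eps>0$ and $\limsup_{|t|\to\infty}|\E A^{\alpha+it}|<1$, then $\E\min\{AR,B\}_+^\alpha<\infty$ and
\[
x^\alpha\P(R>x)=\frac{\Lt(x)}{\rho}-\frac{\E\min\{AR,B\}_+^\alpha}{\alpha\rho}+O(L(x)).
\]
\end{itemize}
\end{theorem}

The function $t\mapsto\E A^{\alpha+it}$ is the characteristic function of the law $\E A^\alpha\Ind{\log A\in\,\cdot\,}$. So the last hypothesis of (ii) is exactly the strong non-lattice condition of \cite{DK18}.

\begin{proof}
Replace $(A,B,x)$ by $(A^\alpha,B_+^\alpha,x^\alpha)$. Then $R$ and $\min\{AR,B\}$ become $R_+^\alpha$ and $\min\{AR,B\}_+^\alpha$, the value $L(x)$ is unchanged, and $\Lt(x)$ and $\rho$ are both multiplied by $\alpha$. We may therefore assume $\alpha=1$ and \eqref{N}.

For $0<\theta<1$ we have $\E R^\theta\leq\sum_{n\geq0}(\E A^\theta)^n\,\E B^\theta<\infty$. Put $D=\min\{AR,B\}$. By \eqref{defR}, $\max\{AR,B\}$ has the law of $R$. The maximum and the minimum are just $AR$ and $B$ in some order, so $F_R+F_D=F_{AR}+F_B$. All four terms are finite by Lemma \ref{bound}, and $F_R(x)-F_{AR}(x)=\P(R>x)$ by \eqref{ren}. Thus
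\begin{equation}\label{key}
\P(R>x)=F_B(x)-F_D(x).
\end{equation}

(i) Since $D\leq(AR)^\eta B^{1-\eta}$, Lemma \ref{bound} gives
\[
xF_D(x)\leq c\,\E D\leq c\,\E R^\eta\,\E A^\eta B^{1-\eta}<\infty .
\]
As $\Lt(x)\to\infty$, the claim follows from \eqref{key} and Theorem \ref{first}.

(ii) By \eqref{key} and Theorem \ref{second}, applied to $Y=B$ and $Y=D$,
\[
x\P(R>x)=\frac{\Lt(x)-\E\min\{D,x\}}{\rho}+O(L(x)).
\]
Choose $r$ with $1+\frac1{1+\eps}<\frac1r<2$. Because $\E A^{1+\eps}<\infty$ and $B$ has all moments of order less than $1$, H\"older's inequality gives $\E(AB)^r<\infty$. From $D^2\leq ABR$ and $r<1$ we get $\E D^{2r}\leq\E(AB)^r\,\E R^r<\infty$. Since $2r>1$, we conclude that $\E D<\infty$ and
\[
0\leq\E D-\E\min\{D,x\}\leq x^{1-2r}\,\E D^{2r}=o(L(x)).\qedhere
\]
\end{proof}

The next remark goes beyond \cite[Theorem 4.2]{DK18} and is not used elsewhere.

\begin{remark}
The mixed moment condition in (i) can be dropped. Assume only \eqref{N}; we must show that $xF_D(x)=o(\Lt(x))$. We have $g_0(u)\leq\min\{u,1\}+g_1(u)$ and $D\leq B$, so Lemma \ref{bound} and \eqref{Kar} give $xF_D(x)\leq c\,\E\min\{D,x\}+o(\Lt(x))$.

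By \eqref{key} and Theorem \ref{first}, $t\P(R>t)\leq C\Lt(t)$ for $t\geq1$. Hence $\E\min\{R,y\}\leq1+C\Lt(y)\log_+y$. Using $\min\{D,x\}\leq(1+A)\min\{R,B,x\}$ and conditioning on $(A,B)$, we obtain
\[
\E\min\{D,x\}\leq2+C\,\E\big[\Lt(\min\{B,x\})\,(1+A)\log_+B\big].
\]
The variable $(1+A)\log_+B$ is integrable, because $A\log_+B\leq2A\log_+A+\sqrt B\log_+B$. So the right-hand side is $o(\Lt(x))$ by dominated convergence.
\end{remark}

\section{Proofs}\label{proofs}

\begin{proof}[Proof of Theorem \ref{first}]
Put $f(x)=xF_B(x)$. By Lemma \ref{bound} and \eqref{Kar}, there are $C$ and $x_0$ such that
\begin{equation}\label{dom}
f(\lambda x)\leq c\,\E\min\{B,\sqrt{\lambda xB}\}\leq C\max\{1,\lambda\}\Lt(x),\qquad\lambda>0,\ x\geq x_0 .
\end{equation}

We first transfer slow variation from $L$ to $f$. Given $\lambda,\eps>0$, there is $K$ such that
\[
|\lambda\P(B>\lambda y)-\P(B>y)|\leq\eps\,\P(B>y)+(1+\lambda)\Ind{y<K},\qquad0<y\leq\infty .
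\]
Evaluate these functions of $y$ at $x/\Pi_n$, take expectations, sum over $n$ and multiply by $x$. With Lemma \ref{bound} this yields
\[
|f(\lambda x)-f(x)|\leq\eps f(x)+(1+\lambda)\,xG(K/x)\leq\eps f(x)+(1+\lambda)cK .
\]
Here $f(x)\leq C\Lt(x)$, $\Lt(x)\to\infty$ and $\eps$ is arbitrary. Therefore
\begin{equation}\label{slow}
f(\lambda x)-f(x)=o(\Lt(x))\qquad\text{for each }\lambda>0 .
\end{equation}

Next we integrate \eqref{ren}, with $Y=B$, over $(0,x)$. The integrals are finite because $F_B(t)\leq c\,t^{-1/2}\,\E\sqrt B$. Using $\E A=1$, we find
\[
\Lt(x)=\int_0^xF_B(t)\dd t-\E\Big[A\int_0^{x/A}F_B(t)\dd t\Big]=\E\Big[A\int_{1/A}^1f(\lambda x)\frac{\dd\lambda}{\lambda}\Big],
\]
where the expressions in brackets are $0$ on $\{A=0\}$. Since $\rho=\E\big[A\int_{1/A}^1\lambda^{-1}\dd\lambda\big]$, it follows that
\[
1-\frac{\rho f(x)}{\Lt(x)}=\E\Big[A\int_{1/A}^1\frac{f(\lambda x)-f(x)}{\Lt(x)}\,\frac{\dd\lambda}{\lambda}\Big].
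\]
The quotient under the integral tends to $0$ by \eqref{slow}, and its modulus is at most $2C\max\{1,\lambda\}$ by \eqref{dom}. Moreover, $A\big|\int_{1/A}^1\max\{1,\lambda\}\lambda^{-1}\dd\lambda\big|$ equals $A\log A$ for $A\geq1$ and $1-A$ for $0<A<1$, so it has finite mean. By dominated convergence the right-hand side tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
It suffices to find $\delta>0$ such that
\begin{equation}\label{Grate}
G(u)=u/\rho+O(u^{1+\delta}),\qquad0<u<1 .
\end{equation}
Indeed, \eqref{Grate} and Lemma \ref{bound} give $|G(u)-\min\{u,1\}/\rho|\leq Cg_\delta(u)$ for all $u\geq0$. Taking $u=Y/x\leq B/x$ and using \eqref{Kar}, we get
\[
\big|xF_Y(x)-\E\min\{Y,x\}/\rho\big|\leq Cx\,\E g_\delta(B/x)=O(L(x)).
\]

The function $m(s)=\E A^s$ is holomorphic for $0<\re s<1+\eps$, and $m'$ is bounded for $1/2\leq\re s\leq1+\eps/2$. By the hypothesis on $m(1+it)$, there are thus a small $\delta>0$ and a large $T$ such that $1-m(s)$ is bounded away from $0$ for $|\re s-1|\leq2\delta$, $|\im s|\geq T$. The rest of this strip is compact and contains finitely many zeros of $1-m$. The only one on the line $\re s=1$ is $s=1$, because a characteristic function equal to $1$ at some $t\neq0$ equals $1$ at all integer multiples of $t$. After decreasing $\delta$, the point $s=1$ is the only zero in the strip. It is simple, as $m'(1)=\rho>0$.

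Perron's integral \cite[Chapter II, Theorem B]{Ing32} states that, for $\sigma>0$ and $y\geq0$,
\[
\frac1{2\pi i}\int_{\re s=\sigma}\frac{y^s}{s(s+1)}\dd s=(1-1/y)_+
\]
(both sides vanish for $y=0$). Take $\sigma=1-2\delta$ and $y=u\Pi_n$. Since $\E\Pi_n^s=m(s)^n$ and $m(\sigma)<1$, Fubini's theorem gives
\[
G_1(u):=\int_0^uG(v)\dd v=\sum_{n\geq0}\E(u-1/\Pi_n)_+=\frac1{2\pi i}\int_{\re s=1-2\delta}\frac{u^{s+1}}{s(s+1)(1-m(s))}\dd s .
\]
The integrand is $O(|s|^{-2})$ at infinity in the strip, so we may move the line to $\re s=1+2\delta$. We cross only the pole $s=1$, with residue $-u^2/(2\rho)$. Hence
\[
G_1(u)=\frac{u^2}{2\rho}+O(u^{2+2\delta}),\qquad u>0 .
\]
Finally, let $0<u<1$ and $h=u^{1+\delta}$. As $G$ is non-decreasing,
\[
\frac{G_1(u)-G_1(u-h)}{h}\leq G(u)\leq\frac{G_1(u+h)-G_1(u)}{h}.
\]
Both bounds are $u/\rho+O(h+u^{2+2\delta}/h)=u/\rho+O(u^{1+\delta})$, which proves \eqref{Grate}.
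\end{proof}

\end{document}
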